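\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Einmahl's upper-lower class test\\ in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Einmahl's upper-lower class test for $|\Gamma_n T_n|$, where $T_n$ is a standard Gaussian random walk in $\R^d$ and the matrices $\Gamma_n$ converge. The proof rests on two direct estimates for Gaussian random vectors. It also shows that the lower class part needs no restriction on the fluctuations of $\Gamma_n$, and that a weaker restriction than the original one suffices for the upper class part.
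\end{abstract}

\noindent \textit{AMS 2020 Subject Classifications:} 60F15.

\noindent \textit{Keywords:} law of the iterated logarithm, integral test, Gaussian tail bounds, second moment method.

\section{Introduction}
Let $Z_1,Z_2,\ldots$ be independent standard normal random vectors in $\R^d$, $d\ge1$, with partial sums $T_n=\sum_{j=1}^n Z_j$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the corresponding matrix norm and $[x]$ for the integer part of $x$. Put $Lt=\log(t\vee e)$ and $LLt=L(Lt)$.

The law of the iterated logarithm (LIL) states that almost surely
\be\label{LIL}
\limsup_{n\to\infty}|T_n|/\sqrt{2nLLn}=1.
\ee
An upper-lower class test sharpens such a statement. It decides whether a given boundary is almost surely crossed only finitely often (upper class) or infinitely often (lower class). In dimension 1 this is done by the Kolmogorov-Erd\H os-Petrowski test, see \cite{Er,Fe0}. For a fixed linear image of $T_n$ the answer is due to Kuelbs.

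\medskip\noindent
{\bf Theorem A (\cite{Kue})} {\it Let $\Gamma\ne0$ be a symmetric non-negative definite matrix whose largest eigenvalue $\lambda_1$ has multiplicity $d_1$, and let $\phi_n>0$ be non-decreasing. The probability that $|\Gamma T_n|\le\lambda_1\sqrt n\phi_n$ eventually is $1$ if $\sum_n n^{-1}\phi_n^{d_1}\exp(-\phi_n^2/2)$ converges, and $0$ otherwise.}

\medskip
Feller \cite{Fe} found that for summands having only a finite second moment the variance has to be replaced by truncated variances. In $\R^d$ the strong invariance principle of Dierickx and Einmahl \cite{DE} reduces this situation to the study of $|\Gamma_nT_n|$, where $\Gamma_n^2$ is a matrix of truncated second moments. Thus one needs a version of Theorem A in which the matrix varies with $n$.

From now on $\Gamma_n$, $n\ge1$, are symmetric non-negative definite $(d,d)$-matrices with $\Gamma_n\to\Gamma\neq0$. Their eigenvalues $\lambda_{n,1}\ge\ldots\ge\lambda_{n,d}$ then converge to the eigenvalues $\lambda_1\ge\ldots\ge\lambda_d$ of $\Gamma$. Let $d_1$ be the multiplicity of $\lambda_1$. Given a non-decreasing sequence $\phi_n>0$, put
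\be\label{sn}
s_n=\frac{\phi_n}{n\lambda_{n,1}}\prod_{i=2}^{d_1}\left(\frac{\lambda_{n,1}}{(\lambda_{n,1}^2-\lambda_{n,i}^2)^{1/2}}\wedge\frac{\phi_n}{\lambda_{n,1}}\right)\exp\left(-\frac{\phi_n^2}{2\lambda_{n,1}^2}\right).
\ee
Here $x/0=\infty$ for $x>0$, empty products equal $1$, and the finitely many $n$ with $\lambda_{n,1}=0$ are ignored. For $\alpha>0$ the fluctuations of the matrices are measured by
\be\label{Delta}
\Delta_k(\alpha)=\max_{n_k\le m\le n\le n_{k+1}}\|\Gamma_n^2-\Gamma_m^2\|,\quad\mbox{where } n_k=[\exp(\alpha k/Lk)].
\ee

\noindent
{\bf Theorem B (\cite[Theorem 1.1]{Ein})} {\it Suppose that $d\ge2$ and that $\sum_k k^{-\delta}\Delta_k(\alpha)$ is finite for all $\alpha,\delta>0$. For every non-decreasing sequence $\phi_n>0$, the probability that $|\Gamma_nT_n|\le\sqrt n\phi_n$ eventually is $1$ if $\sum_n s_n$ converges, and $0$ otherwise.}

\medskip
From this theorem and the invariance principle, Einmahl obtained the $d$-dimensional form of Feller's test \cite[Corollary 1.1]{Ein}. Our aim is a simpler proof of Theorem B. The argument gives somewhat more at no extra cost.

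\begin{theo}\label{main}
Let $\Gamma_n\to\Gamma\ne0$ be as above, let $\phi_n>0$ be non-decreasing and define $s_n$ by (\ref{sn}).
\begin{itemize}
\item[(a)] If $\sum_n s_n<\infty$ and
\be\label{fluct}
\sum_{k=1}^\infty k^{-\delta}\Delta_k(\alpha)<\infty\quad\mbox{for some }\alpha>0\mbox{ and some }0<\delta<1,
\ee
then $\PP\{|\Gamma_nT_n|\le\sqrt n\phi_n\mbox{ eventually}\}=1$.
\item[(b)] If $\sum_n s_n=\infty$, then $\PP\{|\Gamma_nT_n|\le\sqrt n\phi_n\mbox{ eventually}\}=0$.
\end{itemize}
\end{theo}

The proof in \cite{Ein} starts from density bounds for weighted chi-square sums, partly taken from \cite{Ein91}. It regularizes the covariance matrix to estimate the probabilities of tails and of thin ellipsoidal shells. A separate lemma transfers the series to the subsequence $n_k$, and at three places the indices where $\Gamma_n$ fluctuates too much are split off. Four observations let us dispense with these steps.
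\begin{enumerate}
\item The tail estimate follows from an exponential moment and a volume bound.
\item In each block $n_k<n\le n_{k+1}$ we use the index at which a crossing is least likely for (a), and most likely for (b). The comparison with $\sum s_n$ is then immediate.
\item The matrices $\Gamma_n^2$ of a block are dominated by a single matrix $\Gamma_m^2+\epsilon I$. Adding $\epsilon I$ leaves the eigenvalue gaps in (\ref{sn}) unchanged.
\item The correlation bounds needed for (b) hold for arbitrary subsets of a wide annulus. Hence the matrices at different times need not be compared at all.
\end{enumerate}
The framework is the classical one, which is also used in \cite{Ein}. The subsequence $n_k$ and the distinction between close and distant pairs of indices go back to Erd\H os \cite{Er}. The truncation of $\phi_n$ follows \cite[Lemma 1]{Fe}, and the second moment argument is that of Chung and Erd\H os \cite{CE} and Erd\H os and R\'enyi \cite{ER}. Besides (\ref{LIL}) and the Borel-Cantelli lemma we only quote L\'evy's inequality \cite[Proposition 2.3]{LT}: partial sums $S_n$ of independent symmetric random vectors satisfy $\PP\{\max_{n\le N}|S_n|>t\}\le2\PP\{|S_N|>t\}$ for $t>0$.

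Section 2 contains the two Gaussian lemmas. Theorem \ref{main} is proved in Section 3, part (a) in subsection 3.1 and part (b) in subsection 3.2. An example in subsection 3.3 shows that $\delta=1$ cannot be allowed in (\ref{fluct}).

\section{Two lemmas on Gaussian random vectors}
Let $Z=(\eta_1,\ldots,\eta_d)$ be standard normal in $\R^d$. Since $\E\exp(|Z|^2/4)=2^{d/2}$, Markov's inequality gives
\be\label{crude}
\PP\{|Z|^2\ge x\}\le2^{d/2}e^{-x/4},\quad x\ge0.
\ee

\subsection{Tail probabilities}
For a symmetric non-negative definite matrix $G\ne0$ with eigenvalues $\mu_1\ge\ldots\ge\mu_d$ and for $t>0$, let
$$
H(G,t)=\frac{\mu_1}{t}\prod_{i=2}^d\left(\frac{\mu_1}{(\mu_1^2-\mu_i^2)^{1/2}}\wedge\frac t{\mu_1}\right)\exp\left(-\frac{t^2}{2\mu_1^2}\right).
$$
For large $t/\mu_1$ the next estimate is Theorem 2.1(i),(ii) of \cite{Ein}. We prove it directly.

\begin{lem}\label{tail}
There are constants $c_d,C_d>0$, depending only on $d$, such that
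$$c_dH(G,t)\le\PP\{|GZ|>t\}\le C_dH(G,t),\quad t\ge\mu_1.$$
\end{lem}
\begin{proof}
By rotation and scaling we may take $G=\mathrm{diag}(\mu_1,\ldots,\mu_d)$ with $\mu_1=1$. Then $t\ge1$ and
$$H(G,t)=t^{-1}e^{-t^2/2}\prod_{i=2}^d b_i,\quad\mbox{where } b_i=(1-\mu_i^2)^{-1/2}\wedge t.$$

(i) \emph{Upper bound.} If $|GZ|>t$, then $|Z|>t$, so the coordinate of $Z$ of largest modulus exceeds $t/\sqrt d$ in modulus. Interchanging it with $\eta_1$ does not decrease $|GZ|$. As the coordinates are exchangeable, it follows that
$$
\PP\{|GZ|>t\}\le d\,\PP\{|GZ|>t,\ |\eta_1|>t/\sqrt d\}=d\,\PP\{|\eta_1|>\xi\},
$$
where $\xi=((t^2-V)\vee(t^2/d))^{1/2}$ and $V=\sum_{i=2}^d\mu_i^2\eta_i^2$. Put $\theta=1-t^{-2}\in[0,1)$. Then $\xi^2\ge\theta\xi^2\ge t^2-1-\theta V$. Conditioning on $V$ and using $\PP\{|\eta_1|>x\}\le x^{-1}e^{-x^2/2}$, we obtain
$$
\PP\{|\eta_1|>\xi\}\le\frac{\sqrt d}{t}\,e^{(1-t^2)/2}\,\E e^{\theta V/2}
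=\frac{\sqrt{ed}}{t}\,e^{-t^2/2}\prod_{i=2}^d(1-\theta\mu_i^2)^{-1/2}.
$$
The $i$-th factor is at most $b_i$, because $1-\theta\mu_i^2\ge(1-\mu_i^2)\vee t^{-2}$.

(ii) \emph{Lower bound.} Consider the set
$$D=\{z\in\R^d:\ t^2+1<|z|^2<t^2+2,\ |z_i|\le b_i/\sqrt d\mbox{ for }2\le i\le d\}.$$
On $D$ we have $|Gz|^2=|z|^2-\sum_{i=2}^d(1-\mu_i^2)z_i^2>t^2$, and the density of $Z$ is at least $(2\pi)^{-d/2}e^{-1-t^2/2}$. Fix $z_2,\ldots,z_d$ with $|z_i|\le b_i/\sqrt d$. Then $v:=\sum_{i=2}^dz_i^2\le t^2$, and the positive $z_1$ with $z\in D$ form an interval of length
$$\sqrt{t^2+2-v}-\sqrt{t^2+1-v}\ge\frac1{2\sqrt{t^2+2}}\ge\frac1{4t}.$$
So $D$ has volume at least $(4t)^{-1}\prod_{i=2}^d(2b_i/\sqrt d)$, which gives the lower bound.
\end{proof}

\subsection{Correlated pairs}
Part (i) of the next lemma is a vector form of a familiar bound for bivariate normal tails. Part (ii) is read off from the Mehler kernel.

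\begin{lem}\label{pair}
Let $X$ be standard normal in $\R^d$ and independent of $Z$, and let $Y=\rho X+\sqrt{1-\rho^2}\,Z$ with $0\le\rho<1$. For Borel sets $E,F\subset\R^d$ put $p=\PP\{X\in E\}$ and $q=\PP\{Y\in F\}$.
\begin{itemize}
\item[(i)] If $F\subset\{x:|x|\ge r\}$ for some $r>0$, then
$$\PP\{X\in E,Y\in F\}\le2^{d/2}(p+q)\exp(-(1-\rho)r^2/8).$$
\item[(ii)] If $E,F\subset\{x:|x|\le R\}$, then
$$\PP\{X\in E,Y\in F\}\le(1-\rho^2)^{-d/2}\exp(\rho R^2)\,pq.$$
\end{itemize}
\end{lem}
\begin{proof}
(i) We can also write $X=\rho Y+\sqrt{1-\rho^2}\,Z'$, where $Z'$ is standard normal and independent of $Y$. Suppose that $Y\in F$. If $|Y|\ge|X|$, then
$$\sqrt{1-\rho^2}\,|Z|\ge|Y|-\rho|X|\ge(1-\rho)r,$$
so that $|Z|^2\ge(1-\rho)r^2/2=:w$. Otherwise $|X|>|Y|\ge r$, and in the same way $|Z'|^2\ge w$. Thus the probability in question is at most
$$\PP\{X\in E,|Z|^2\ge w\}+\PP\{Y\in F,|Z'|^2\ge w\}=(p+q)\PP\{|Z|^2\ge w\}.$$
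Now apply (\ref{crude}).

(ii) The density of $(X,Y)$ divided by the product of its two marginal densities is
$$(1-\rho^2)^{-d/2}\exp\left(\frac{2\rho\langle x,y\rangle-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}\right).$$
Since $|x|^2+|y|^2\ge2\langle x,y\rangle$, the exponent is at most $\rho\langle x,y\rangle/(1+\rho)$. On $E\times F$ this does not exceed $\rho R^2$.
\end{proof}

\section{Proof of the test}
Dividing $\Gamma_n$ and $\phi_n$ by $\lambda_1$, we may assume that $\lambda_1=1$. For part (a) we take $\alpha$ and $\delta$ from (\ref{fluct}), and for part (b) we simply put $\alpha=1$, $\delta=1/2$. Fix a number $a$ with $\delta<a<1$. The letters $c,C$ denote positive constants which do not depend on the running indices and may change from place to place. We write $x_n\asymp y_n$ if $cy_n\le x_n\le Cy_n$ for large $n$.

We first show that it suffices to consider sequences with
\be\label{phi}
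2aLLn\le\phi_n^2\le4LLn\quad\mbox{for large }n.
\ee
The numbers $u_n=\phi_n/\lambda_{n,1}\sim\phi_n$ are bounded away from zero, and each factor of the product in (\ref{sn}) lies between $1\wedge u_n$ and $u_n$. So for fixed $0<\epsilon<1$ and large $n$,
\be\label{rough}
cn^{-1}e^{-(1+\epsilon)\phi_n^2/2}\le s_n\le Cn^{-1}e^{-(1-\epsilon)\phi_n^2/2}.
\ee
In particular $s_n\le Cn^{-1}(Ln)^{-3/2}$ whenever $\phi_n^2\ge4LLn$. Hence replacing $\phi_n$ by $\phi_n\wedge2\sqrt{LLn}$ does not affect the convergence of $\sum s_n$. By (\ref{LIL}) it does not affect the probability in the theorem either, so we make this replacement.

Suppose next that $\phi_N^2<2aLLN$ for infinitely many $N$, and put $\psi_n=\phi_n\vee\sqrt{2aLLn}$. For these $N$ and all $n\le N$ we have $\phi_n^2\le\psi_n^2\le2aLLN$. By (\ref{rough}), the $N$-th partial sums of the series for $\phi_n$ and for $\psi_n$ are both at least $c(LN)^{1-a(1+\epsilon)}$ if $N$ is large. Taking $\epsilon$ small, we see that both series diverge. We are then in case (b), and the assertion for $\phi_n$ follows from that for the larger sequence $\psi_n$, which satisfies (\ref{phi}).

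From now on we assume (\ref{phi}). Let
$$A_n=\{|\Gamma_nT_n|>\sqrt n\phi_n\},\qquad p_n=\PP(A_n)=\PP\{|\Gamma_nZ|>\phi_n\}.$$
The factors of $H(\Gamma_n,\phi_n)$ with $i>d_1$ converge to $(1-\lambda_i^2)^{-1/2}$. Therefore Lemma \ref{tail} and (\ref{phi}) give
\be\label{pn}
p_n\asymp H(\Gamma_n,\phi_n),\qquad s_n\asymp p_n\,LLn/n,\qquad p_n\le(Ln)^{-a+o(1)}.
\ee
Consider the blocks $I_k=\{n:n_k<n\le n_{k+1}\}$, with $n_k$ as in (\ref{Delta}). The derivative of $x/\log x$ is asymptotic to $1/\log x$, so as $k\to\infty$,
\be\label{nk}
\log(n_{k+1}/n_k)\sim\alpha/Lk,\qquad LLn\sim Lk\ \mbox{ uniformly in }n\in I_k.
\ee
Consequently $\sum_{n\in I_k}LLn/n\to\alpha$, and (\ref{pn}) yields for large $k$
\be\label{minmax}
c\min_{n\in I_k}p_n\le\sum_{n\in I_k}s_n\le C\max_{n\in I_k}p_n.
\ee
Only large $k$ are considered below.

\subsection{Proof of Theorem \ref{main}(a): the upper class}
Let $m=m(k)$ be an index at which $p_n$ is smallest in the block $I_{k-1}$. By (\ref{minmax}),
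\be\label{summin}
\sum_kp_{m(k)}<\infty.
\ee
We use this index to control the next block $I_k$. Put
$$\epsilon_k=\Delta_{k-1}(\alpha)+\Delta_k(\alpha),\qquad G_k=(\Gamma_m^2+\epsilon_kI)^{1/2},\qquad t_k=\phi_m\sqrt{n_k/n_{k+1}},$$
where $I$ is the identity matrix. Note that $\epsilon_k\to0$, since $\Gamma_n$ converges. For $n\in I_k$ we have $\|\Gamma_n^2-\Gamma_m^2\|\le\epsilon_k$, and hence $|\Gamma_nx|\le|G_kx|$ for all $x\in\R^d$. Also $\sqrt n\phi_n\ge\sqrt{n_k}\phi_m=\sqrt{n_{k+1}}\,t_k$. L\'evy's inequality and Lemma \ref{tail} now give
$$
\PP\Big(\bigcup_{n\in I_k}A_n\Big)\le\PP\Big\{\max_{n\le n_{k+1}}|G_kT_n|>\sqrt{n_{k+1}}\,t_k\Big\}\le2C_dH(G_k,t_k).
$$

We compare $H(G_k,t_k)$ with $H(\Gamma_m,\phi_m)\asymp p_m$. The matrices $G_k^2$ and $\Gamma_m^2$ have the same eigenvalue gaps, their largest eigenvalues tend to $1$, and $t_k\sim\phi_m$. So the ratio of the factors in front of the two exponentials tends to $1$. By the inequality $1-x\le\log(1/x)$, (\ref{phi}) and (\ref{nk}), the difference of the exponents is
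$$
\frac{\phi_m^2}{2\lambda_{m,1}^2}\left(1-\frac{n_k}{n_{k+1}}\,\frac{\lambda_{m,1}^2}{\lambda_{m,1}^2+\epsilon_k}\right)
\le\frac{\phi_m^2}{2\lambda_{m,1}^2}\left(\log\frac{n_{k+1}}{n_k}+\frac{\epsilon_k}{\lambda_{m,1}^2}\right)\le3\alpha+3\epsilon_kLk.
$$
Using $e^x\le1+xe^x$, we conclude that
$$
\PP\Big(\bigcup_{n\in I_k}A_n\Big)\le Cp_me^{3\epsilon_kLk}\le Cp_m+C\epsilon_k(Lk)k^{3\epsilon_k}p_m\le Cp_m+C\epsilon_kk^{-\delta}.
$$
The last step holds because $\epsilon_k\to0$, $\delta<a$ and, by (\ref{pn}) and (\ref{nk}), $p_m\le k^{-a+o(1)}$. The right-hand side is summable by (\ref{summin}) and (\ref{fluct}). The Borel-Cantelli lemma proves (a). \qed

\subsection{Proof of Theorem \ref{main}(b): the lower class}
Now let $m_k$ be an index at which $p_n$ is largest in $I_k$. By (\ref{minmax}),
\be\label{summax}
\sum_kp_{m_k}=\infty.
\ee
Define
$$E_k=\{x\in\R^d:|\Gamma_{m_k}x|>\phi_{m_k},\ |x|^2\le8Lk\},\qquad B_k=\{T_{m_k}/\sqrt{m_k}\in E_k\},$$
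and $q_k=\PP(B_k)$. As $B_k\subset A_{m_k}$, it suffices to show that almost surely infinitely many $B_k$ occur. By (\ref{crude}) we have $q_k\ge p_{m_k}-2^{d/2}k^{-2}$, so $\sum_kq_k=\infty$. The only other property of $E_k$ that we use is
\be\label{ann}
E_k\subset\{x:aLk\le|x|^2\le8Lk\},
\ee
which follows from (\ref{phi}), (\ref{nk}) and $\|\Gamma_n\|\to1$.

Fix $\epsilon>0$ and let $i$ be large. For $i\le j<k$ put $h=k-j-1$. Lemma \ref{pair} applies to $X=T_{m_j}/\sqrt{m_j}$ and $Y=T_{m_k}/\sqrt{m_k}$ with
$$\rho=\sqrt{m_j/m_k}\le\sqrt{n_{j+1}/n_k}\le\exp\left(-\frac{\alpha h}{4Lk}\right),$$
where the last bound comes from (\ref{nk}).

\medskip\noindent
{\bf Case 1:} $h\le(Lk)^2$. Since $1-e^{-x}\ge(x\wedge1)/2$ for $x\ge0$, we have $(1-\rho)Lk\ge c(h\wedge Lk)\ge c\sqrt h$. By (\ref{ann}) we may take $r^2=aLk$ in Lemma \ref{pair}(i), and so
$$\PP(B_j\cap B_k)\le2^{d/2}(q_j+q_k)e^{-c\sqrt h}.$$

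\noindent
{\bf Case 2:} $h>(Lk)^2$. Here $\rho\le k^{-\alpha/4}$, so $\rho Lk$ is uniformly small for large $i$. Lemma \ref{pair}(ii) with $R^2=8Lk$ gives
$$\PP(B_j\cap B_k)\le(1+\epsilon)q_jq_k.$$

Let $W_N$ be the number of events among $B_i,\ldots,B_N$ which occur. Since $\sum_{h\ge0}e^{-c\sqrt h}<\infty$, summing the two bounds over $j<k$ yields
$$\E W_N^2\le(1+\epsilon)(\E W_N)^2+C\,\E W_N.$$
As $\E W_N\to\infty$, the Cauchy-Schwarz inequality shows that for all large $i$,
$$\PP\Big(\bigcup_{k\ge i}B_k\Big)=\lim_{N\to\infty}\PP\{W_N>0\}\ge\liminf_{N\to\infty}\frac{(\E W_N)^2}{\E W_N^2}\ge\frac1{1+\epsilon}.$$
Letting $i\to\infty$ and then $\epsilon\to0$, we obtain $\PP\{B_k\mbox{ infinitely often}\}=1$. This completes the proof of Theorem \ref{main}, and hence of Theorem B. \qed

\subsection{An example for $\delta=1$}
Take $\alpha=1$, $\phi_n^2=2LLn+(d+3)L(LLn)$ and $K=\{[j(Lj)^2]:j\ge j_0\}$ with $j_0$ large. Let $\Gamma_n^2=(1+(Lk)^{-1/2})I$ if $n=n_{k+1}$ with $k\in K$, and let $\Gamma_n=I$ otherwise.

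We have $\Delta_k(1)\le1$, and $\Delta_k(1)=0$ unless $k$ or $k-1$ belongs to $K$. Hence $\sum_kk^{-1}\Delta_k(1)<\infty$. Moreover $\sum s_n<\infty$, because $s_n=O(n^{-1}(Ln)^{-1}(LLn)^{-3/2})$ when $\Gamma_n=I$, while $s_{n_{k+1}}=O(1/n_{k+1})$. On the other hand, $\phi_{n_{k+1}}^2=2Lk+O(LLk)$, so Lemma \ref{tail} gives for large $k\in K$
$$p_{n_{k+1}}=k^{-1}\exp\big((1+o(1))\sqrt{Lk}\big)\ge(Lk)^2/k.$$
Thus (\ref{summax}) holds. Subsection 3.2 used the divergence of $\sum s_n$ only to obtain (\ref{summax}), so almost surely $|\Gamma_nT_n|>\sqrt n\phi_n$ infinitely often. Theorem \ref{main}(a) therefore fails for $\delta=1$.

\end{document}
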